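\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\FV}{FV}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\wE}{\widetilde{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{main:thm}}
\newtheorem*{intagain}{Theorem~\ref{integral:thm}}
\theoremstyle{definition}
\newtheorem{defn_intro}[thm_intro]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\title[Filling volumes via the infinite cyclic cover]{Filling volumes and simplicial volumes of mapping tori via the infinite cyclic cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an orientation preserving self-homeomorphism of a closed orientable manifold. Bertolotti and Frigerio proved that the real filling volume of $f$ coincides with the simplicial volume of its mapping torus. We give a short proof of this theorem, in which both inequalities are read off from Milnor's exact sequence for the infinite cyclic cover. No finite covering is used, and no cycle has to be deformed or cut along a fiber. The same argument gives the integral version of the theorem.
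\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Bertolotti and Frigerio~\cite{BF1}, which recovers the simplicial volume of a mapping torus from the action of the monodromy on the fundamental cycles of the fiber.

Let $M$ be a closed oriented $n$-manifold. As in~\cite{BF1}, we take $M$ to be connected (but see Remark~\ref{disconnected:rmk}). The letter $R$ stands for $\R$ or $\Z$. The \emph{$\ell^1$-norm} $\|c\|_1$ of a singular chain $c\in C_*(M,R)$ is the sum of the absolute values of its coefficients, and the \emph{filling norm} of a boundary $b$ is
\[
\|b\|_{\fil,R}=\inf\{\|w\|_1\ |\ w\in C_*(M,R),\ \partial w=b\}\ .
\]
Both satisfy the triangle inequality, and neither is increased by the chain map $g_*$ induced by a continuous map $g$. We write $[M]_R\in H_n(M,R)$ for the fundamental class and call its representatives \emph{$R$-fundamental cycles}. The infimum of their $\ell^1$-norms is the \emph{$R$-simplicial volume} $\|M\|_R$. We drop $R$ from the notation when $R=\R$; in particular, $\|M\|$ is Gromov's simplicial volume~\cite{Gromov}.

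\begin{defn_intro}[\cite{BF1}]\label{FV:def}
The \emph{filling volume} of an orientation preserving homeomorphism $f\colon M\to M$ is
\[
\FV_R(f)=\lim_{m\to\infty}\frac{\|f^m_*(z)-z\|_{\fil,R}}{m}\ ,
\]
where $z$ is any $R$-fundamental cycle for $M$.
\end{defn_intro}

It is shown in~\cite{BF1} that the limit exists and is independent of $z$. We do not assume these facts, since they come out of our proofs.

\subsection*{The real filling volume and the mapping torus}
The mapping torus of $f$ is the closed orientable $(n+1)$-manifold
\[
M\rtimes_f S^1=\big(M\times[0,1]\big)\big/\big((x,0)\sim(f(x),1)\big)\ .
\]
We give a new proof of the following:

\begin{thm_intro}[{\cite[Theorem 5]{BF1}}]\label{main:thm}
For every orientation preserving self-homeomorphism $f$ of a closed orientable manifold $M$,
\[
\FV(f)=\|M\rtimes_f S^1\|\ .
\]
\end{thm_intro}

The harder half is the inequality $\FV(f)\leq\|M\rtimes_f S^1\|$. In~\cite{BF1}, a fundamental cycle of the mapping torus is lifted to a cyclic cover whose degree $m$ is large compared with the lengths of its simplices. It is then deformed so that no simplex crosses a given fiber, and cut open along that fiber. Locally finite chains and local homology serve to recognize the result as a relative fundamental cycle of $M\times[0,m]$, which is finally projected to $M$.

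Our observation is that only the final projection is needed. Take a fundamental cycle of the mapping torus, and choose one lift of each of its simplices to the infinite cyclic cover $M\times\R$, \emph{in an arbitrary way}. The boundary of the resulting finite chain projects to zero in the mapping torus, so it has the form $\tau_*(b)-b$, where $\tau$ generates the deck group. Projecting to $M$ turns $\tau$ into $f$, and produces a filling of $f_*(z)-z$, where $z$ is the image of $b$. The passage to $b$ is exactly the connecting homomorphism of a standard exact sequence, which tells us that $z$ is a fundamental cycle. The same homomorphism also yields the opposite inequality.

The argument does not pass to a power of $f$, so it directly gives the following:

\begin{cor_intro}\label{onestep:cor}
With $f$ and $M$ as in Theorem~\ref{main:thm},
\[
\|M\rtimes_f S^1\|=\inf\big\{\|f_*(z)-z\|_\fil\ \big|\ z\ \text{a real fundamental cycle for}\ M\big\}\ .
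\]
\end{cor_intro}

This formula can also be deduced from the statement of Theorem~\ref{main:thm}, by averaging a fundamental cycle over the first $m$ iterates of $f$.

\subsection*{The integral filling volume}
In a later paper, Bertolotti and Frigerio applied their cutting construction to integral cycles and obtained the next result. Our two estimates hold over $\Z$, so they simplify its proof as well.

\begin{thm_intro}[{\cite[Theorem 3]{BF2}}]\label{integral:thm}
With $f$ and $M$ as in Theorem~\ref{main:thm},
\[
\FV_\Z(f)=\lim_{m\to\infty}\frac{\|M\rtimes_{f^m}S^1\|_\Z}{m}\ .
\]
\end{thm_intro}

\subsection*{Relation to earlier work}
The exact sequence we use is the one in Milnor's paper on infinite cyclic coverings~\cite{Milnor}. For a mapping torus, the induced sequence in homology is a form of the Wang sequence (compare~\cite[Example 2.48]{Hatcher}), and it is well known to match the fundamental classes of the total space and of the fiber (see e.g.~\cite[Remark A.7]{BCMM}). The prism in Lemma~\ref{lower:lemma} comes from~\cite[Lemma 3.1]{BF1}. The projection to the fiber and the telescoping estimate in Lemma~\ref{upper:lemma} also have counterparts in~\cite{BF1}. Our contribution is to notice that Milnor's sequence, read at the level of chains with their norms, replaces both the cutting construction and the use of finite coverings. The proofs rely only on textbook facts about coverings and singular homology, and on no result from~\cite{BF1,BF2}.

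\subsection*{Plan of the paper}
Section~\ref{cover:sec} recalls Milnor's sequence and evaluates its connecting homomorphism on the fundamental class. In Section~\ref{real:sec} we prove Theorem~\ref{main:thm} and Corollary~\ref{onestep:cor}. Section~\ref{integral:sec}, which is not needed for these results, contains the proof of Theorem~\ref{integral:thm}.

\section{Chains on the infinite cyclic cover}\label{cover:sec}

From now on, $M$ is a closed connected oriented $n$-manifold and $f\colon M\to M$ is an orientation preserving homeomorphism. We set
\[
E=M\rtimes_f S^1\ ,\qquad \wE=M\times\R\ ,\qquad \tau(x,t)=(f(x),t+1)\ .
\]
Then $E=\wE/\langle\tau\rangle$, and the quotient map $p\colon\wE\to E$ is a regular covering with deck group $\langle\tau\rangle\cong\Z$. The projection $q\colon\wE\to M$ is a homotopy equivalence, and
\[
q\circ\tau=f\circ q\ .
\]
All chains are finite. The following lemma is classical; we include the proof for completeness.

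\begin{lemma}\label{milnor:lemma}
The sequence of chain complexes
\begin{equation}\label{milnor:eq}
0\longrightarrow C_*(\wE,R)\xrightarrow{\ \tau_*-1\ }C_*(\wE,R)\xrightarrow{\ p_*\ }C_*(E,R)\longrightarrow 0
\end{equation}
is exact. Moreover, $E$ can be oriented so that the following holds. If $u\in C_{n+1}(\wE,R)$ and $b\in C_n(\wE,R)$ satisfy $\partial u=\tau_*(b)-b$, then $p_*(u)$ and $q_*(b)$ are cycles, and for every $m\in\Z$
\begin{equation}\label{classes:eq}
[p_*(u)]=m[E]_R\quad\Longleftrightarrow\quad[q_*(b)]=m[M]_R\ .
\end{equation}
\end{lemma}

\begin{proof}
The lifts of a singular simplex $\sigma$ of $E$ form a single free orbit of $\langle\tau\rangle$. Hence $C_*(\wE,R)$ is a direct sum of copies of $R[T,T^{-1}]$, one for each $\sigma$, on which $\tau_*$ is multiplication by $T$ and $p_*$ is evaluation at $T=1$. Multiplication by $T-1$ is injective, and its image is the kernel of this evaluation, which is onto $R$. Thus~\eqref{milnor:eq} is exact.

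The associated long exact sequence contains the segment
\[
H_{n+1}(\wE,R)\longrightarrow H_{n+1}(E,R)\xrightarrow{\ \delta\ }H_n(\wE,R)\xrightarrow{\ \tau_*-1\ }H_n(\wE,R)\ .
\]
The first group vanishes because $\wE\simeq M$. The last map vanishes because $q$ identifies it with $f_*-1$, and $f$ preserves the orientation. Therefore
\[
q_*\circ\delta\colon H_{n+1}(E,R)\longrightarrow H_n(M,R)
\]
is an isomorphism. For $R=\Z$ it takes generators to generators, so we may orient $E$ in such a way that $[E]_\Z$ is sent to $[M]_\Z$. Since $\delta$ commutes with the change of coefficients, $[E]_\R$ is then sent to $[M]_\R$.

Finally, suppose that $\partial u=(\tau_*-1)(b)$. Applying $p_*$ shows that $p_*(u)$ is a cycle. Applying $\partial$ shows that $b$ is a cycle, since $\tau_*-1$ is injective on chains. By the definition of the connecting homomorphism, $\delta[p_*(u)]=[b]$. So the isomorphism $q_*\circ\delta$ sends $[p_*(u)]$ to $[q_*(b)]$, and~\eqref{classes:eq} follows.
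\end{proof}

We give $E$ this orientation; the choice does not affect $\|E\|_R$.

\begin{rmk}\label{disconnected:rmk}
If $M$ is disconnected, the components of $E$ correspond to the orbits of $f$ on the set of components of $M$. The same exact sequence shows that $q_*\circ\delta$ maps the top integral homology of each component of $E$ isomorphically onto the group generated by the sum of the fundamental classes in the corresponding orbit. Orienting each component accordingly, we get Lemma~\ref{milnor:lemma} again. Connectedness plays no further role in the paper.
\end{rmk}

\section{Filling volume and simplicial volume}\label{real:sec}

In this section we prove Theorem~\ref{main:thm}. Each implication in~\eqref{classes:eq} gives one estimate, valid for both choices of $R$. We first turn fillings in $M$ into cycles in $E$.

\begin{lemma}\label{lower:lemma}
Let $z$ be an $R$-fundamental cycle for $M$, let $m\geq1$, and let $w\in C_{n+1}(M,R)$ satisfy $\partial w=f^m_*(z)-z$. Then $m[E]_R$ is represented by a cycle of $\ell^1$-norm at most $\|w\|_1+(n+1)\|z\|_1$.
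\end{lemma}

\begin{proof}
Define $i_t\colon M\to\wE$ by $i_t(x)=(x,t)$. The usual subdivision of $\Delta^n\times[0,m]$ into $n+1$ simplices (see the proof of~\cite[Theorem 2.10]{Hatcher}) gives a chain $P\in C_{n+1}(\wE,R)$ with
\[
\partial P=(i_m)_*(z)-(i_0)_*(z)\ ,\qquad \|P\|_1\leq(n+1)\|z\|_1\ .
\]
Set $u=P+(i_m)_*(w)$ and $b=\sum_{j=0}^{m-1}(\tau^j\circ i_0)_*(z)$. Since $i_m\circ f^m=\tau^m\circ i_0$,
\[
\partial u=(\tau^m\circ i_0)_*(z)-(i_0)_*(z)=\tau_*(b)-b\ .
\]
The cycle $q_*(b)=\sum_{j=0}^{m-1}f^j_*(z)$ represents $m[M]_R$. By~\eqref{classes:eq}, $p_*(u)$ represents $m[E]_R$, and its norm is at most $\|w\|_1+\|P\|_1$.
\end{proof}

We now turn cycles in $E$ into fillings in $M$. This is the step that replaces the cutting construction of~\cite{BF1}.

\begin{lemma}\label{upper:lemma}
For every $R$-fundamental cycle $c$ for $E$ there is an $R$-fundamental cycle $z_c$ for $M$ such that
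\[
\|f^m_*(z)-z\|_{\fil,R}\leq m\|c\|_1+2\|z-z_c\|_{\fil,R}
\]
for every $R$-fundamental cycle $z$ for $M$ and every $m\geq 1$.
\end{lemma}

\begin{proof}
Replacing each simplex of $c$ by any one of its lifts, we get a chain $u\in C_{n+1}(\wE,R)$ with $p_*(u)=c$ and $\|u\|_1=\|c\|_1$. As $p_*(\partial u)=0$, the exactness of~\eqref{milnor:eq} gives $\partial u=\tau_*(b)-b$ for some $b\in C_n(\wE,R)$. By~\eqref{classes:eq}, $z_c=q_*(b)$ is an $R$-fundamental cycle for $M$. Since $q\circ\tau=f\circ q$, the chain $w=q_*(u)$ satisfies
\[
\partial w=f_*(z_c)-z_c\ ,\qquad\|w\|_1\leq\|c\|_1\ .
\]
For any chain $a$ with $\partial a=z-z_c$ we then have
\[
f^m_*(z)-z=\partial\big(w+f_*(w)+\dots+f^{m-1}_*(w)+f^m_*(a)-a\big)\ ,
\]
and the chain in parentheses has norm at most $m\|c\|_1+2\|a\|_1$. It remains to take the infimum over $a$.
\end{proof}

\begin{mainagain}
For every orientation preserving self-homeomorphism $f$ of a closed orientable manifold $M$,
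\[
\FV(f)=\|M\rtimes_f S^1\|\ .
\]
\end{mainagain}

\begin{proof}
Let $z$ and $c$ be real fundamental cycles for $M$ and $E$, respectively. A cycle representing $m[E]$ becomes a real fundamental cycle after division by $m$. Hence Lemma~\ref{lower:lemma} gives the first of the inequalities
\[
\|E\|-\frac{(n+1)\|z\|_1}{m}\ \leq\ \frac{\|f^m_*(z)-z\|_\fil}{m}\ \leq\ \|c\|_1+\frac{2\|z-z_c\|_\fil}{m}\ ,
\]
and Lemma~\ref{upper:lemma} gives the second. As $m\to\infty$, the middle term has lower limit at least $\|E\|$ and upper limit at most $\|c\|_1$. Since $\|E\|$ is the infimum of $\|c\|_1$ over all choices of $c$, the middle term converges to $\|E\|$, for every $z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{onestep:cor}]
Lemma~\ref{upper:lemma} with $m=1$ and $z=z_c$ gives $\|f_*(z_c)-z_c\|_\fil\leq\|c\|_1$, so the infimum in the statement is at most $\|E\|$. Conversely, for every real fundamental cycle $z$, telescoping gives $\|f^m_*(z)-z\|_\fil\leq m\|f_*(z)-z\|_\fil$. Hence $\|E\|=\FV(f)\leq\|f_*(z)-z\|_\fil$.
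\end{proof}

\section{On the integral filling volume}\label{integral:sec}

Over $\Z$ we cannot divide a cycle by $m$, so we apply the two lemmas of Section~\ref{real:sec} to the powers of $f$ instead.

\begin{intagain}
With $f$ and $M$ as in Theorem~\ref{main:thm},
\[
\FV_\Z(f)=\lim_{m\to\infty}\frac{\|M\rtimes_{f^m}S^1\|_\Z}{m}\ .
\]
\end{intagain}

\begin{proof}
Fix an integral fundamental cycle $z$ for $M$, and set
\[
a_m=\|f^m_*(z)-z\|_{\fil,\Z}\ ,\qquad s_m=\|M\rtimes_{f^m}S^1\|_\Z\ .
\]
Lemma~\ref{lower:lemma}, applied to the homeomorphism $f^m$ with exponent $1$, gives
\begin{equation}\label{integral:eq}
s_m\leq a_m+(n+1)\|z\|_1\ .
\end{equation}
Now fix $k\geq1$. Lemma~\ref{upper:lemma}, applied to $f^k$ and to an integral fundamental cycle of norm $s_k$, gives $a_{jk}\leq js_k+C_k$ for all $j\geq1$, with $C_k$ independent of $j$. For $0\leq r<k$ we have $a_{jk+r}\leq a_{jk}+a_r$, because
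\[
f^{jk+r}_*(z)-z=f^r_*\big(f^{jk}_*(z)-z\big)+\big(f^r_*(z)-z\big)\ .
\]
Hence $\limsup_m a_m/m\leq s_k/k$. Together with~\eqref{integral:eq}, this yields
\[
\limsup_{m\to\infty}\frac{s_m}{m}\leq\limsup_{m\to\infty}\frac{a_m}{m}\leq\inf_{k\geq1}\frac{s_k}{k}\leq\liminf_{m\to\infty}\frac{s_m}{m}\leq\liminf_{m\to\infty}\frac{a_m}{m}\ .
\]
Thus both $a_m/m$ and $s_m/m$ converge to $\inf_k s_k/k$, which does not depend on $z$.
\end{proof}

\end{document}
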